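\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}

\title{Induced vertex Ramsey numbers with many colours}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $F(k,r)$ be the least $n$ such that every $k$-vertex graph $H$ has an $n$-vertex host in which every $r$-colouring of the vertices yields a monochromatic induced copy of $H$. The work of Brown and R\"odl and of Eaton and R\"odl places $F(k,r)$ between $rk^2$ and $r^2k^2$, up to logarithmic factors. We show that neither is the truth: $r^{4/3}k^{2-o(1)} \le F(k,r) \le r^{3/2}k^{2+o(1)}$ for $2 \le r \le k$. For edge-labelled graphs we determine the answer to be $r^{3/2}k^{2+o(1)}$. We also improve both exponents in the canonical Ramsey problem of Eaton and R\"odl.
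\end{abstract}

\section{Introduction}

Given a graph $H$, the \emph{induced vertex Ramsey number} $f(H,r)$ is the smallest order of a graph $G$ such that every $r$-colouring of $V(G)$ contains a monochromatic induced copy of $H$. We write $F(k,r)$ for its maximum over graphs $H$ with $k$ vertices. Questions of this kind go back to Folkman \cite{Fol} and to Ne\v{s}et\v{r}il and R\"odl \cite{NR}. Their quantitative side includes vertex Folkman numbers \cite{DR,DRR} and the problem of Erd\H{o}s and Rogers \cite{ER}.

Lexicographic powers of $H$ show that $F(k,r)\le k^r$. Brown and R\"odl \cite{BR} proved that, for fixed $r \ge 2$, the function $F(k,r)$ lies between $\Omega(k^2)$ and $O(k^2\log^2k)$, and Eaton and R\"odl \cite{EaR} refined the upper bound using projective planes. As for the dependence on $r$, a clique together with an independent set gives $F(k,r)=\Omega(rk^2)$. Placing a random blow-up of $H$ on every line of a projective plane gives $F(k,r)=O(r^2k^2\log^2k)$. We are not aware of any improvement to either exponent of $r$. We improve both:

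\begin{theorem}\label{thm:main}
For $2\le r\le k$ we have $r^{4/3}k^{2-o(1)}\le F(k,r)\le r^{3/2}k^{2+o(1)}$.
\end{theorem}

Here and below, $o(1)\to0$ as $k\to\infty$, uniformly in $r$. Lexicographic powers and projective planes work equally well if each pair of vertices of $H$ carries an arbitrary label, which copies have to preserve. Let $F^*(k,r)$ be the analogue of $F(k,r)$ for such \emph{labelled graphs}. In this generality we find the correct exponent.

\begin{theorem}\label{thm:labelled}
For $2\le r\le k$ we have $F^*(k,r)=r^{3/2}k^{2+o(1)}$.
\end{theorem}

Eaton and R\"odl \cite{EaR} also studied the canonical problem, in which any number of colours may be used and the induced copy has to be monochromatic or rainbow. Let $S(k)$ and $S^*(k)$ denote the corresponding numbers for graphs and labelled graphs. They showed that $S(k)$ lies between $k^3$ and $k^4$, up to logarithmic factors.

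\begin{theorem}\label{thm:canonical}
We have $k^{10/3-o(1)}\le S(k)\le S^*(k)=k^{7/2+o(1)}$.
\end{theorem}

The lower bounds rest on a container lemma (Section \ref{sec:container}), proved with the algorithm of Kleitman and Winston \cite{KW}. It implies that a random set contains no copy of $H$ unless the host contains approximate blow-ups of $H$. In Section \ref{sec:avoid} we assemble a large $H$-free set from such blow-ups. For the upper bounds (Section \ref{sec:host}) we retain the idea of random blow-ups on lines from \cite{BR,EaR}, but let the lines intersect in about $\sqrt r$ vertices. A tournament decides which line owns a contested pair. A vertex then lies on too few lines for us to guarantee that one of them contains a whole copy, and the missing vertices are supplied by a tree of auxiliary lines.

We do not determine the exponent of $r$ for ordinary graphs. The remaining gap is discussed in Section \ref{sec:concluding}.

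\section{Definitions}

Throughout, $0<\eps<1/20$ is fixed and $k$ is sufficiently large in terms of $\eps$. Rounding is omitted where it has no effect.

\begin{itemize}
\item A \emph{labelled graph} is a finite set with a label on each unordered pair. A graph is the case of two labels. A \emph{copy} of $H$ in $G$ is a label-preserving injection $V(H)\to V(G)$. We always have $|V(H)|=k$, and we call the vertices of $H$ \emph{roles}.

\item Let $\rho=3\lceil5\log_2k\rceil$. We call $H$ \emph{rigid} if the following hold.
\begin{enumerate}[(R1)]
\item Every label-preserving injection $\sigma\colon A\to V(H)$, where $A\subseteq V(H)$ and $|A|=\rho$, has a fixed point.
\item There are no disjoint $\rho$-sets $A,B\subseteq V(H)$ such that each $w\in B$ has the same label towards all of $A$.
\end{enumerate}
We call $H$ \emph{generic} if all its labels are distinct. A generic $H$ is clearly rigid, and so is almost every graph. Indeed, if (R1) fails, then some $A'\subseteq A$ of size $a=\rho/3$ is disjoint from $\sigma(A')$. In a uniformly random graph this has probability at most $k^{2a}2^{-\binom a2}=o(1)$, while (R2) fails with probability at most $k^{2\rho}2^{\rho-\rho^2}=o(1)$.

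\item A \emph{placement} is a pair $(x,v)\in V(G)\times V(H)$. Distinct placements $(x,v)$ and $(y,w)$ are \emph{compatible} if $x\ne y$, $v\ne w$, and $xy$ has the same label as $vw$. Otherwise they \emph{clash}. A set of placements is compatible if no two of them clash, so copies of $H$ are the compatible sets of size $k$.

\item A \emph{$(t,d)$-cluster} is a set $K$ of $t$ placements on distinct vertices, each of which clashes with at most $d$ of the others. We write $V(K)$ for the set of these vertices, and $\Gamma_K$ for the graph on $V(K)$ which records the clashes.
\end{itemize}

Suppose that $H$ is rigid, and let $K,K'$ be clusters with no common placement. By (R1), the graph $\Gamma_K\cup\Gamma_{K'}$ has no independent $\rho$-set inside $V(K)\cap V(K')$. Hence, if $W\subseteq V(K)\cap V(K')$ induces a subgraph of $\Gamma_K\cup\Gamma_{K'}$ with maximum degree at most $d$, then
\begin{equation}\label{eq:overlap}
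|W|\le\rho(d+1).
\end{equation}

\section{The Container lemma}\label{sec:container}

In this section and the next, $H$ is rigid, $G$ has at most $k^4$ vertices, and $\eta=k^\eps$.

\begin{lemma}\label{lem:container}
Let $\eta\le g\le t$, and let $\cP$ be a set of placements containing no $(t,\eta t/g)$-cluster. Then there are at most $2^g$ sets, each of size at most $\eta t$, such that every compatible $g$-subset of $\cP$ lies in one of them. In particular, $\cP$ has at most $(2e\eta t/g)^g$ compatible $g$-subsets.
\end{lemma}

\begin{proof}
Put $\beta=\sqrt\eta/g\le\eta^{-1/2}$. We claim that every $C\subseteq\cP$ with $|C|>\eta t/2$ has a member which clashes with more than $\beta|C|$ members of $C$. Suppose not.

Then no vertex $x$ has $\rho$ placements in $C$. Otherwise, at least $|C|-\rho(\beta|C|+1)\ge|C|/2$ members of $C$ are compatible with all $\rho$ of them. Each role occurs in $C$ at most $\beta|C|+1$ times, so these members have at least $\rho$ different roles. Each of these roles has the same label towards all $\rho$ roles of $x$, contradicting (R2).

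Thus some $C'\subseteq C$ with $|C'|\ge|C|/\rho\ge2t$ uses distinct vertices. In a random $2t$-subset of $C'$, the expected average number of clashes per member is at most $2t\beta\rho$. Take a subset which does not exceed this value. At least $t$ of its members have at most $4t\beta\rho\le\eta t/g$ clashes in it. This gives a forbidden cluster and proves the claim.

Given a compatible $g$-set $T\subseteq\cP$, start with $C=\cP$ and an empty \emph{fingerprint}. While $|C|>\eta t/2$, take a member $\pi$ with the most clashes in $C$, breaking ties in a fixed way, and remove it. If $\pi\in T$, add it to the fingerprint and also remove everything that clashes with it. By the claim, each addition multiplies $|C|$ by at most $1-\beta$. As $|\cP|\le k^5$, the fingerprint has size $O(g\log k/\sqrt\eta)$, so there are at most $2^g$ possibilities for it. The fingerprint determines the final set $C$, and their union contains $T$ and has size at most $\eta t$.
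\end{proof}

\section{Avoidance lemmata}\label{sec:avoid}

Fix an integer $2\le b\le k$, and put $q=kb$ and
$$
(\theta,g)=\begin{cases}
\bigl((16\eta b^{1/2})^{-1},\ \eta\bigr)&\text{if $H$ is generic},\\
\bigl((16\eta b^{1/3})^{-1},\ \eta^3b^{1/3}\bigr)&\text{otherwise}.
\end{cases}
$$
Let $R\subseteq V(H)$ contain each role independently with probability $\theta$. The first lemma says that, apart from a short list of placements, the vertices of a cluster can take only a few roles of $R$ at the same time.

\begin{lemma}\label{lem:list}
For every $(q,\eta b)$-cluster $K$ there is a set $\cL_K$ of at most $q/(4\theta)$ placements on $V(K)$ such that the following holds with probability at least $1-k^{-2}$. No compatible $g$-set of placements on $V(K)$ avoids $\cL_K$ and has all its roles in $R$.
\end{lemma}

\begin{proof}
\textbf{Case 1: $H$ is generic.} For $x\in V(K)$ and a role $v$, let $N(x,v)$ be the set of roles $w$ such that some edge of $\Gamma_K$ at $x$ has the label of $vw$. Then $\sum_v|N(x,v)|\le2\eta b$. Let $\cL_K$ consist of $K$ and all $(x,v)$ with $|N(x,v)|>\sqrt b$, so that $|\cL_K|\le3\eta\sqrt b\,q$.

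With probability at least $1-qk(\theta\sqrt b)^{\sqrt\eta}\ge1-k^{-2}$, every $(x,v)\notin\cL_K$ satisfies $|N(x,v)\cap R|\le\sqrt\eta$. In that case, consider a compatible set on $V(K)$ which avoids $\cL_K$ and has its roles in $R$. Its vertices induce a subgraph of $\Gamma_K$ with maximum degree at most $\sqrt\eta$. By \eqref{eq:overlap}, its size is at most $\rho(\sqrt\eta+1)<g$.

\textbf{Case 2: $H$ is not generic.} Put $t=\eta^3b^{2/3}$ and $d=\eta t/g=\eta b^{1/3}$. Take a maximal family $K_1,K_2,\dots$ of $(t,d)$-clusters on $V(K)$ which share no placement with each other or with $K$. Let $\cL_K=K\cup\bigcup_iK_i$. By Lemma \ref{lem:container}, the expected number of $g$-sets as in the statement is at most $(2ed\theta)^g=(e/8)^g\le k^{-2}$. It remains to bound $|\cL_K|$.

Call $x\in V(K_i)$ \emph{central} in $K_i$ if it has more than $t/(4\rho)$ $\Gamma_K$-neighbours in $V(K_i)$. By \eqref{eq:overlap}, at most $\rho(t/(4\rho)+d+1)\le t/2$ vertices of $K_i$ are not central. Again by \eqref{eq:overlap}, we have $|V(K_i)\cap V(K_j)|\le3\rho d$ for $i\ne j$. If $x$ were central in $N=\lceil b^{1/3}\rceil$ clusters, its degree in $\Gamma_K$ would be at least
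$$
N\left(\frac t{4\rho}-3\rho dN\right)\ge\frac{Nt}{8\rho}>\eta b,
$$
which is impossible. Hence $\sum_i|K_i|\le2qb^{1/3}$, and $|\cL_K|\le3qb^{1/3}\le q/(4\theta)$.
\end{proof}

\begin{lemma}\label{lem:free}
If $G$ has $n\le\theta k^2b^2/(4g)$ vertices, then some set of at least $n/(64\eta b)$ vertices contains no copy of $H$.
\end{lemma}

\begin{proof}
We may assume that $n>64\eta b$. Take a maximal family of vertex-disjoint $(q,\eta b)$-clusters.

Suppose first that it covers fewer than $n/2$ vertices. By Lemma \ref{lem:container}, the remaining vertices span at most $(2e\eta b)^k$ copies of $H$. Keep each of these vertices with probability $1/(16\eta b)$, and delete a vertex from each surviving copy. In expectation, at least $n/(32\eta b)-1\ge n/(64\eta b)$ vertices remain.

Otherwise, we can pick $j=\lceil n/(qb)\rceil$ of the clusters. Note that $j\le\theta k/(2g)$, as $\theta k/g\ge4$. From their union delete every $x$ such that $(x,v)$ belongs to one of the sets $\cL_K$ for some $v\in R$. Call the resulting set $U$. In expectation at most $jq/4$ vertices are deleted. So, with positive probability, we have $|U|\ge jq/2\ge n/(2b)$ and $|R|\ge\theta k/2\ge jg$, and the event in Lemma \ref{lem:list} holds for all $j$ clusters. A copy of $H$ in $U$ would then place $g$ roles of $R$ on a single cluster $K$ while avoiding $\cL_K$, a contradiction.
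\end{proof}

\section{Host lemmata}\label{sec:host}

Now let $H$ be any labelled graph, and let $2\le r\le k$. Put
$$
u=\lceil k^\eps\rceil,\quad s=\lceil\sqrt r\rceil,\quad\lambda=su^5,\quad P=k\lambda u^4,\quad m=ku,\quad M=Pm\lceil\ln k\rceil,\quad n=P^2s.
$$
Then $n=k^2s^3u^{18}\le k^5$ and $n/M\ge ru^7$. Let $I\le1/\eps$ be the least integer with $\lambda^I>ku^2$, and set
$$
J_i=\lfloor ku^2/\lambda^i\rfloor,\qquad\gamma_i=\lambda^{i-1}/(ku^3).
$$
Thus $J_I=0$, and for $2\le i\le I$ we have
\begin{equation}\label{eq:gamma}
\gamma_i\le1/u\qquad\text{and}\qquad J_{i-1}\gamma_i\le1/u.
\end{equation}
Finally, let $h=\lceil30/\eps\rceil$, $\delta=2^{-h-4}$ and $\delta'=4^{-I}\delta$. Fix a tournament on $[\lambda]$ in which, for every set of at most $h$ elements, at least $8\delta\lambda$ others beat all of them. As in the argument of Erd\H{o}s \cite{Erd}, a random tournament has this property.

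\paragraph{Lines.} A \emph{node} is a non-empty word $c$ over $[\lambda]$ of length $|c|\le I$. We write $c'\preceq c$ if $c'$ is a prefix of $c$, allowing $c'=c$. There are at most $2\lambda^I\le2P/u^2$ nodes. Each vertex $x\in[n]$ receives independent uniform \emph{coordinates} $x_c\in[P]$, one for each node $c$.

A \emph{line} of \emph{depth} $|c|$ is a pair $\ell=(c,a)$ with $a\in[P]$. A vertex $x$ \emph{lies on} $\ell$ if $x_c=a$ and no other coordinate of $x$ equals $a$. We write $(c',a)\preceq(c,a)$ if $c'\preceq c$. In this way each line of depth less than $I$ has $\lambda$ children.

\paragraph{Claims.} For vertices $y<x$, a \emph{claim} on $xy$ is a pair of nodes $(c,c')$ with $c'\preceq c$ and $x_c=y_{c'}$. Its depth is $|c|$. A claim of depth $i\ge2$ \emph{wins} if it is the only claim on $xy$ of depth at most $i$. A claim $(c,c)$ of depth $1$ \emph{wins} if $c$ beats $e$ for every other claim $(e,e)$ of depth $1$ on $xy$. At most one claim on each pair wins.

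If $x$ lies on $\ell=(c,a)$ and $y<x$ lies on $\ell'=(c',a)\preceq\ell$, then $(c,c')$ is a claim on $xy$. If it does not win, we call the pair \emph{spoilt} (for $\ell$ and $\ell'$) and call $x$ and $y$ \emph{partners}.

\begin{lemma}\label{lem:spoilt}
With high probability, the following holds for every line $\ell$ of depth $i\ge2$ and every $\ell'\preceq\ell$. If $Y$ and $Y'$ are $m$-sets of vertices lying on $\ell$ and $\ell'$ respectively, then at most $5I\gamma_im^2/u$ pairs $(x,y)\in Y\times Y'$ with $y<x$ are spoilt.
\end{lemma}

\begin{proof}
By Chernoff's inequality, with high probability at most $su$ vertices have any prescribed values in any two given coordinates.

Fix $\ell=(c,a)$, $\ell'=(c',a)$ and $m$-sets $Y,Y'\subseteq[n]$. For $x\in Y$ and a node $e$ with $|e|\le i$, let
$$
Z_{x,e}=\min\Bigl(Isu,\ \bigl|\{y\in Y'\colon y<x\text{ and }y_{e'}=x_e\text{ for some }e'\preceq e,\ e'\ne c'\}\bigr|\Bigr),
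$$
and let $Z$ be the sum of these variables. Suppose $Y$ and $Y'$ lie on $\ell$ and $\ell'$. A spoilt pair has a claim $(e,e')\ne(c,c')$ of depth at most $i$, and $e'\ne c'$ because $x$ has only one coordinate equal to $a$. By the first paragraph the truncation has no effect, so $Z$ bounds the number of spoilt pairs.

Expose the coordinates in increasing order of vertices. Given the past, $Z_{x,e}$ has mean at most $Im/P$. These bounds sum to at most $2I\lambda^im^2/P=2I\gamma_im^2/u$. Using $\exp(z)\le1+2z$ for $z=Z_{x,e}/(Isu)\in[0,1]$, and then Markov's inequality, we get
$$
\Pr\left[Z\ge5I\gamma_im^2/u\right]\le\exp\left(-\gamma_im^2/(su^2)\right)\le\exp(-mu),
$$
as $\gamma_i\ge su^2/k$. There are only $n^{2m}k^{O(1)}$ choices for $\ell,\ell',Y,Y'$.
\end{proof}

Call a colouring of an $M$-set \emph{fine} if it uses each colour at most $M/(ku^2)$ times. Colours are only needed for Theorem \ref{thm:canonical}; for the other two theorems, all vertices will get different colours.

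\begin{lemma}\label{lem:fill}
With high probability, the following holds for every finely coloured $M$-set $U\subseteq[n]$.
\begin{enumerate}[(a)]
\item At least $\delta\lambda P$ lines of depth $1$ contain a rainbow $m$-subset of $U$ with no spoilt pair.
\item For $2\le i\le I$, all but at most $\delta'\lambda^iP$ lines of depth $i$ contain a rainbow $m$-subset of $U$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $U$, its colouring and a depth $i$. Start with $Y_\ell=\emptyset$ for each line $\ell$ of depth $i$, and expose the vertices $x\in U$ in increasing order. A line $\ell$ is \emph{open} to $x$ if $|Y_\ell|<m$ and the colour of $x$ does not appear in $Y_\ell$. We add $x$ to $Y_\ell$ for every open line $\ell$ on which it lies, unless $i=1$ and this creates a spoilt pair.

A colour is \emph{popular} once it appears in more than a $\delta'/2$ fraction of the sets $Y_\ell$. At most $2m/\delta'$ colours ever become popular, and they cover $o(M)$ vertices. We claim that if too few sets have reached size $m$ so far, and the colour of $x$ is not popular, then $x$ is added to at least $\delta'\lambda^i/8$ sets with conditional probability at least $1-n^{-5}$.

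The claim implies the lemma. At most $8mP/\delta'=o(M)$ vertices can be added to that many sets. So, if the process ends with too few sets of size $m$, then the event in the claim fails at least $M/2$ times. This has probability at most $2^Mn^{-5M/2}$, and there are at most $n^{2M}$ choices for $U$ and its partition into colour classes.

We now prove the claim. In the rest of the proof, \emph{likely} means with probability at least $1-n^{-6}$. Each coordinate of $x$ repeats a previously exposed one with probability at most $2/u^2$. Exposing those of depth $i$ last, we see that $x$ is likely to lie on all but $\lambda^i/u$ of the lines $(c,x_c)$ of depth $i$. If $i\ge2$, at least a $\delta'/2$ fraction of all lines of depth $i$ are open, and the claim follows from Chernoff's inequality.

Let $i=1$. At most a $2\delta$ fraction of the lines are not open, so it is likely that all but $4\delta\lambda$ of the lines $(c,x_c)$ are open. Say that a line $(e,a')$ of depth $1$ \emph{blocks} $(c,a)$ if $e\ne c$ and some $y\in Y_{(c,a)}$ has $y_e=a'$. Adding $x$ to $Y_{(c,x_c)}$ creates a spoilt pair only if $(c,x_c)$ is blocked by a line $(e,x_e)$ such that $e$ beats $c$.

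Let $w_e$ be the fraction of lines of depth $1$ blocked by $(e,x_e)$. These variables are independent, each with mean at most $m/P=1/(\lambda u^3)$. Call $e$ \emph{heavy} if $w_e>u^{-2}$, and \emph{light} otherwise. The expected number of heavy $e$ is at most $1/u$, so there are more than $h$ of them with probability at most $u^{-h}\le n^{-6}$. The sum $W$ of the light weights satisfies $\mathbb E\exp(u^2W)\le\exp(2/u)$, so it is likely that $W\le1/u$.

Suppose that $W\le1/u$ and that $\delta\lambda$ of the lines $(c,x_c)$ are blocked by lines $(e,x_e)$ with $e$ light. By averaging, there is $E\subseteq[\lambda]$ such that at least $\delta\lambda/4$ lines with $c\notin E$ are blocked by a light $e\in E$. Fix $E$, and condition on values $(x_e)_{e\in E}$ whose light weights sum to at most $1/u$. The events for different $c\notin E$ are then independent, and their probabilities sum to at most $\lambda/u$. Hence the whole event has probability at most $2^\lambda(12/(\delta u))^{\delta\lambda/4}\le2^{-\lambda}$.

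If none of these exceptional events occurs, at least $8\delta\lambda$ elements $c$ beat every heavy $e$. For all but $4\delta\lambda+\delta\lambda+\lambda/u$ of them, $x$ is added to $Y_{(c,x_c)}$. This proves the claim.
\end{proof}

\begin{lemma}\label{lem:host}
There is a labelled graph $G$ on $[n]$, using only the labels of $H$, with the following property. If $U_1<\dots<U_I$ are finely coloured $M$-sets, no two of which share a colour, then their union contains a rainbow copy of $H$.
\end{lemma}

\begin{proof}
Fix coordinates satisfying Lemmata \ref{lem:spoilt} and \ref{lem:fill}, and let $t=\lceil\ln^3k\rceil$ and $\kappa=\lceil7\log_2k\rceil$. Give each pair $(x,c)$ an independent, uniformly random \emph{ticket} from a set of size $8kt$ which contains $V(H)\times[t]$. If the ticket is $(v,j)$, we say that $x$ has role $v$ at $c$. All other tickets are blank. Suppose $y<x$, the claim $(c,c')$ wins on $xy$, the vertex $x$ has role $v$ at $c$, and $y$ has role $w\ne v$ at $c'$. Then we give $xy$ the label of $vw$. All other pairs get arbitrary labels of $H$.

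Fix the sets $U_i$ and their colouring. A line $\ell$ of depth $i$ is \emph{available} if it contains a subset of $U_i$ as in Lemma \ref{lem:fill}. In that case fix one such set $Y_\ell$, independently of the tickets.

For an available line $\ell'$, we define a family $\cA(\ell')$ of subsets of $Y_{\ell'}$. For each available line $\ell\succ\ell'$, of depth $i$ say, it contains
\begin{itemize}
\item the set $B(\ell',\ell)$ of vertices of $Y_{\ell'}$ with more than $\gamma_im$ partners in $Y_\ell$, and
\item the set of partners of $x$ in $Y_{\ell'}$, for every $x\in Y_\ell$ with at most $\gamma_im$ of them.
\end{itemize}
There are at most $k^6$ such sets. By Lemma \ref{lem:spoilt} and \eqref{eq:gamma}, each has size at most $5Im/u$.

We process the lines in order of depth. An available line $\ell$ of depth $i$ will be \emph{successful} if we have given all but at most $J_i$ roles $v$ a \emph{pool} $A_v$ such that:
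\begin{itemize}
\item for some $\ell'=(c',a)\preceq\ell$, the pool $A_v$ is a subset of $Y_{\ell'}$, its vertices have role $v$ at $c'$, and it meets each set of $\cA(\ell')$ in at most $\kappa$ vertices;
\item $t-2i\kappa^2\le|A_v|\le t$;
\item no vertices of different pools are partners.
\end{itemize}
As $J_I=0$, a successful line of depth $I$ has a non-empty pool for every role. One vertex from each pool then gives a rainbow copy of $H$.

\paragraph{Processing one line.} Let $\ell=(c,a)$ be an available line of depth $i$, whose parent is successful if $i\ge2$. We show that, given the tickets of smaller depth, $\ell$ is successful with probability at least $1-\exp(-4(J_i+1))$.

Take the pools of the parent, and delete from each the at most $\kappa$ vertices in the relevant set $B(\ell',\ell)$. We call these the \emph{old} pools; for $i=1$ there are none. For each role $v$ without a pool, go through the tickets $(v,1),\dots,(v,t)$. For each of them, expose which vertices of $Y_\ell$ hold it at $c$, and choose a \emph{usable} one for $A_v$ if there is any. To define usable vertices, say that $x$ \emph{hits} an old pool if it has a partner in it. Let $z(A)$ be the number of vertices chosen so far which hit $A$, and put
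$$
\Phi=\sum_{A\text{ old}}2^{z(A)},\qquad\Psi=\sum_{B\in\cA(\ell)}2^{|B\cap A_v|},
$$
where $A_v$ is the pool under construction. A vertex $x\in Y_\ell$ is usable if:
\begin{enumerate}[(i)]
\item it has at most $\gamma_im$ partners in $Y_{\ell'}$, for every $\ell'\preceq\ell$;
\item it is not a partner of a vertex already chosen on $\ell$;
\item choosing it increases $\Phi$ by at most $8t\gamma_i\Phi$;
\item choosing it increases $\Psi$ by at most $40I\Psi/u$.
\end{enumerate}
For $i=1$ the first three conditions hold automatically. In general, (i) excludes at most $10I^2m/u$ vertices by Lemma \ref{lem:spoilt}, and (ii) excludes at most $J_{i-1}t\gamma_im\le tm/u$. Averaged over $x\in Y_\ell$, the increase of $\Phi$ is at most $t\gamma_i\Phi$ and that of $\Psi$ is at most $5I\Psi/u$. So (iii) and (iv) each exclude at most $m/8$ vertices, and at least $m/2$ vertices are usable at every step.

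Except with probability $\exp(-m/24)$, at most $m/4$ vertices of $Y_\ell$ have non-blank tickets at $c$. As long as at most $m/4$ holders have been exposed, the next ticket has no usable holder with conditional probability at most $(1-1/(8kt))^{m/4}\le k^{-10}$. Therefore more than $J_i$ tickets fail with probability at most
$$
\exp(-m/24)+(kt\cdot k^{-10})^{J_i+1}\le\exp(-4(J_i+1)).
$$

Suppose at most $J_i$ tickets fail. Discard the incomplete new pools, and delete all partners of chosen vertices from the old pools. By (iv) we always have $\Psi\le k^6\exp(40It/u)\le2k^6$, so each new pool meets each set of $\cA(\ell)$ in at most $\kappa$ vertices. By (iii) and \eqref{eq:gamma} we have $\Phi\le k\exp(8t^2/u)\le2k$, so each old pool is hit at most $\kappa$ times. By (i) and the first property of pools, each hit costs it at most $\kappa$ vertices. An old pool thus loses at most $\kappa+\kappa^2\le2\kappa^2$ vertices in total, and $\ell$ is successful.

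\paragraph{The union bound.} We show by induction that there are at least $2\cdot4^{-i}\delta\lambda^iP$ successful lines of depth $i$. By Lemma \ref{lem:fill} and the induction hypothesis, the number of lines processed at depth $i$ is some $N\ge4^{1-i}\delta\lambda^iP$. They use disjoint sets of pairs $(x,c)$, so they succeed independently given the tickets of smaller depth. More than half of them fail with probability at most
$$
2^N\exp(-2N(J_i+1))\le\exp(-N(J_i+1))\le\exp(-\delta'Pku^2).
$$
There are at most $n^{2IM}=\exp(O(Pku\ln^2k))$ choices for the sets $U_i$ and their colour classes. Hence some assignment of tickets works for all of them.
\end{proof}

\section{Proofs of Theorems \ref{thm:main}--\ref{thm:canonical}}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:labelled}]
Take $G$ from Lemma \ref{lem:host}; it is a graph if $H$ is. Any $r$-colouring has a colour class of size at least $n/r\ge IM$. Choose $M$-sets $U_1<\dots<U_I$ in this class, and apply the lemma with a different auxiliary colour on every vertex. This gives a monochromatic copy of $H$, so
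$$
F(k,r)\le n\qquad\text{and}\qquad F^*(k,r)\le n,\qquad\text{where}\quad n=k^2s^3u^{18}\le r^{3/2}k^{2+19\eps}.
$$

For the lower bounds, suppose first that $r\ge2\eta^2$, and put $b=\lfloor r/\eta^2\rfloor$. Let $H$ be rigid, and let $G$ have at most $\theta k^2b^2/(4g)$ vertices. Repeated use of Lemma \ref{lem:free} partitions $V(G)$ into $O(\eta b\ln k)\le r$ sets with no copy of $H$. Therefore
$$
f(H,r)>\frac{\theta k^2b^2}{4g}\ge
\begin{cases}
r^{3/2}k^2/\eta^{7}&\text{if $H$ is generic},\\
r^{4/3}k^2/\eta^{7}&\text{if $H$ is a rigid graph}.
\end{cases}
$$

If $r<2\eta^2$, the standard quadratic bound is enough. Let $H$ contain a clique and an independent set of size $a=\lfloor k/2\rfloor$. In a graph with fewer than $a^2$ vertices, take a maximal family of disjoint $a$-cliques. Their union has no independent $a$-set, and the remaining vertices span no $a$-clique. So $f(H,r)\ge a^2\ge r^{3/2}k^2/\eta^7$, and the same argument applies to labelled hosts. As $\eps$ is arbitrary, both theorems follow.
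\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:canonical}]
A colouring with $k-1$ colours has no rainbow copy, so the lower bounds follow from the case $r=k-1$ above. We also have $S(k)\le S^*(k)$, since all other labels in a host for a graph can be turned into non-edges.

For the upper bound, take $G$ from Lemma \ref{lem:host} with $r=k$. Consider a colouring with no monochromatic copy of $H$. As above, every colour class has fewer than $IM$ vertices. Split $[n]$ into $I$ nearly equal intervals, and assign each colour to a random interval. Keep the vertices whose colour is assigned to their own interval. By Chebyshev's inequality, for some assignment every interval keeps at least $n/(2I^2)$ vertices. From each remaining colour class retain a $2I^2M/n$ fraction, rounded up. Since $n/M\ge ku^7$, each class now has at most $2I^3M^2/n+1\le M/(ku^2)$ vertices, and each interval still has at least $M$. Lemma \ref{lem:host} gives a rainbow copy.
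\end{proof}

\section{Concluding remarks}\label{sec:concluding}

We expect that $F(k,r)=r^{3/2}k^{2+o(1)}$ for $2\le r\le k$, with a random graph as an extremal example. By Theorem \ref{thm:labelled}, a smaller exponent could only come from a construction which exploits that graphs have few labels.

Our arguments for graphs and for labelled graphs differ only in Lemma \ref{lem:list}. For generic $H$, a pair of host vertices serves a single pair of roles, and this limits how many roles a vertex of a cluster can usefully take. For a random graph, (R1) only restricts copies which share about $\log k$ vertices. Forcing such an overlap requires the large value of $g$ in Case 2, and this is the entire loss. To close the gap, it would be enough to prove Lemma \ref{lem:list} for a random graph $H$ with $\theta=b^{-1/2}k^{-o(1)}$ and $g=k^{o(1)}$.

\end{document}
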